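\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\SS}{{\bf S}}
\newcommand{\PP}{{\bf P}}
\newcommand{\TT}{{\bf T}}
\newcommand{\Hmuinfty}{{\bf H}\mu_\infty}

\begin{document}

\title[Analytic O-U semigroups and the noise space]
{Analytic Ornstein-Uhlenbeck Semigroups and Invariance of the Noise Space:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\PP$ be the transition semigroup of the equation
$$ dX(t)=AX(t)\,dt+dW_H(t),\qquad t\ge 0,$$
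in a separable Banach space $E$, and let $\mu_\infty$ be its Gaussian
invariant measure. We give a short, self-contained proof of the theorem of
Goldys and van Neerven, in the stronger form due to Maas and van Neerven, that
analyticity of $\PP$ on $L^2(E,\mu_\infty)$ forces the semigroup generated by
$A$ to restrict to a bounded analytic $C_0$-semigroup on the noise space $H$.
The known criteria for analyticity of $\PP$ are obtained along the way. We also
give a short proof of a partial converse, and show by an example that
contractivity on $H$ in this converse cannot be weakened to contractivity in an
equivalent Hilbertian norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the linear stochastic equation
\begin{equation}\label{eq:SCP}
dX(t)=AX(t)\,dt+dW_H(t),\qquad t\ge 0,
\end{equation}
in a separable real Banach space $E$. The drift $A$ generates a
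$C_0$-semigroup $\SS$ on $E$, and the noise is a cylindrical Wiener process
over a Hilbert space $H$ with a continuous embedding $i:H\hookrightarrow E$.
We suppose that \eqref{eq:SCP} has a Gaussian invariant measure $\mu_\infty$,
with covariance $Q_\infty$ and reproducing kernel Hilbert space $H_\infty$.
The transition semigroup $\PP$ of \eqref{eq:SCP} then acts on
$L^2(E,\mu_\infty)$.

Fuhrman \cite{Fu} showed that $\PP$ may fail to be analytic. Extending his work
and that of Goldys \cite{Go} to Banach spaces, Goldys and van Neerven
characterized analyticity of $\PP$ \cite[Theorems 8.1 and 8.3]{GN}. From this
they derived the theorem with which we are concerned \cite[Theorem 9.1]{GN}:
\emph{if $\PP$ is analytic and $H_\infty\subseteq H$, then $\SS$ restricts to
a bounded analytic $C_0$-semigroup on $H$.} Maas and van Neerven
\cite[Theorem 3.3]{MN2} later removed the assumption $H_\infty\subseteq H$.

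These are the two proofs known to us, and both pass through $H_\infty$.
Analyticity is first transferred to $H_\infty$ by second quantization. Next,
the operator $V:i_\infty^*x^*\mapsto i^*x^*$ from $H_\infty$ to $H$ is shown
to be closable. In \cite{GN} the domain of its closure is then identified with
a form domain, and the theory of sectorial forms is applied. In \cite{MN2} one
constructs an operator $VV^*B$ on $H$, takes its sectoriality from
\cite[Proposition 7.1]{AMN}, and identifies the semigroup it generates.

We prove the stronger version without any of these steps. The argument
consists of two computations with the form
$a(\xi,\eta)=-\lb Q_\infty A^*\xi,\bar\eta\rb$ on the complexified dual of
$E$. The first exhibits $e^{-za(\xi,\xi)}$ as a limit of normalized matrix
coefficients of $\PP$, so that $a$ is sectorial when $\PP$ is analytic. The
second evaluates $a(\xi,\eta)$ at $\eta=(\lambda-A^*)\xi$ and gives
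$$ |\lambda|\,\|i^*\xi\|_H\le 2C\,\|i^*(\lambda-A^*)\xi\|_H,
\qquad \Re\lambda>0.$$
By duality this is the resolvent estimate for the part of $A$ in $H$. That
operator is closed from the outset, so no question of closability arises. The
only tools are the Laplace transform of a Gaussian measure, the theorems of
Vitali and Riesz, and the generation theorem for analytic semigroups.

The ingredients have a history. The exponential functions on which we test
$\PP$ are classical \cite{Ja}, and their transformation rule is a form of the
second quantization formula of \cite{CG,Ne}; see also \cite{MN1}. The Liapunov
identity, and the passage from a bound on $a$ to a bound on $Q_\infty A^*$ in
$H$, are taken from \cite{GN}. Our choice of $\eta$ is modelled on the familiar
resolvent estimates for operators given by sectorial forms
\cite[Section 3.6]{Ta}, and it does the work that \cite{AMN} does in
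\cite{MN2}. The simplification comes from making both computations directly on
$\D(A^*)$. Everything needed from these sources is proved below.

Section \ref{sec:prelim} fixes the setting and records two Gaussian formulas
and the Liapunov identity. In Section \ref{sec:analytic} we prove the criteria
for analyticity. The main result is Theorem \ref{thm:main} in Section
\ref{sec:invariance}; from Section \ref{sec:analytic} it uses only the first
two steps of the proof of Theorem \ref{thm:criterion}. The rest of Section
\ref{sec:invariance} treats the partial converse \cite[Theorem 9.2]{GN}. That
statement allows an equivalent Hilbertian norm on $H$, and Example
\ref{ex:renorm} shows that in this generality it is false. Theorem
\ref{thm:converse} gives a correct version.

\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}
Put $Q:=ii^*$ and $Q_tx^*:=\int_0^tS(s)QS^*(s)x^*\,ds$ for $x^*\in E^*$. Our
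standing assumption is that of \cite[Sections 7--9]{GN}:
\begin{itemize}
\item $(\Hmuinfty)$: $E$ is separable, the weak limit
$Q_\infty x^*:=\lim_{t\to\infty}Q_tx^*$ exists in $E$ for every $x^*\in E^*$,
and $Q_\infty$ is the covariance of a centred Gaussian measure $\mu_\infty$.
\end{itemize}
Each $Q_t$ is then the covariance of a centred Gaussian measure $\mu_t$, and
$\PP$ is the $C_0$-semigroup of contractions on $L^2(E,\mu_\infty)$ given by
$$P(t)f(x)=\int_E f(S(t)x+y)\,d\mu_t(y).$$
We write $L$ for its generator and $(\cdot,\cdot)$ for the inner product of
$L^2(E,\mu_\infty)$.

From now on spaces and operators are complexified, with no change of notation.
The duality $\lb\cdot,\cdot\rb$ is bilinear, and inner products are linear in
the first variable. Thus $[h,i^*\xi]_H=\lb h,\bar\xi\rb$ for $h\in H$ and
$\xi\in E^*$. Recall that $\D(A^*)$ separates the points of $E$.

\subsection{Analytic semigroups}
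For $0<\theta<\frac\pi2$ let $\Sigma_\theta:=\{z\ne0:\ |\arg z|<\theta\}$. A
$C_0$-semigroup is \emph{analytic on} $\Sigma_\theta$ if it has a holomorphic
extension to $\Sigma_\theta$ which is bounded on
$\Sigma_\theta\cap\{|z|\le1\}$. It is \emph{bounded analytic}, or an
\emph{analytic contraction semigroup}, if the extension is bounded, or
contractive, on all of $\Sigma_\theta$. When no sector is named, some
$\Sigma_\theta$ is meant. We use three textbook facts, of which only the first
enters the proof of Theorem \ref{thm:main}.

\begin{itemize}
\item[(A)] If $G$ is closed and densely defined, and $\lambda(\lambda-G)^{-1}$
exists and is uniformly bounded for $\Re\lambda>0$, then $G$ generates a
bounded analytic $C_0$-semigroup \cite[Section 3.7]{ABHN}.
\item[(B)] Let $G$ generate a $C_0$-semigroup of contractions on a Hilbert
space. This is an analytic contraction semigroup on $\Sigma_\theta$ if and only
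if $\Re\bigl(z(Gf,f)\bigr)\le0$ for all $z\in\Sigma_\theta$ and all $f$ in a
core of $G$ \cite[Chapter 1]{Ou}.
\item[(C)] Let $\TT$ be a $C_0$-semigroup on a Hilbert space. A dense
$\TT$-invariant subspace whose elements satisfy $\|T(t)f-f\|=O(t)$ as
$t\downarrow0$ is a core for the generator \cite[Sections II.1 and II.5]{EN}.
\end{itemize}

\subsection{Two forms and the exponential functions}
For $\xi,\eta\in E^*$ put
\begin{equation}\label{eq:q}
q(\xi,\eta):=\lb Q_\infty\xi,\bar\eta\rb
=\int_0^\infty[i^*S^*(s)\xi,i^*S^*(s)\eta]_H\,ds .
\end{equation}
This is a bounded nonnegative Hermitian form, and splitting the integral at
$t$ gives
\begin{equation}\label{eq:split}
Q_\infty=Q_t+S(t)Q_\infty S^*(t).
\end{equation}
The form on which everything depends is
$$a(\xi,\eta):=-q(A^*\xi,\eta),\qquad \xi\in\D(A^*),\ \eta\in E^*.$$

\begin{lemma}[$\Hmuinfty$]\label{lem:liapunov}
Let $\xi\in\D(A^*)$ and $\eta\in E^*$, and put $d_t:=S^*(t)\xi-\xi$. Then
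$\|d_t\|=O(t)$ and $\frac1t q(d_t,\eta)\to-a(\xi,\eta)$ as $t\downarrow0$.
Moreover,
\begin{equation}\label{eq:liapunov}
\Re a(\xi,\xi)=\tfrac12\|i^*\xi\|_H^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from
$\lb x,d_t\rb=\int_0^t\lb S(s)x,A^*\xi\rb\,ds$, the second by taking
$x=Q_\infty\bar\eta$. By \eqref{eq:split},
$$\int_0^t\|i^*S^*(s)\xi\|_H^2\,ds=-2\Re q(d_t,\xi)-q(d_t,d_t).$$
Divide by $t$ and let $t\downarrow0$.
\end{proof}

For $\xi\in E^*$ let
$e_\xi(x):=\exp\bigl(\lb x,\xi\rb-\frac12\lb Q_\infty\xi,\xi\rb\bigr)$. If
$\mu$ is centred Gaussian with covariance $R$, then
$\int_E\exp\lb x,\xi\rb\,d\mu(x)=\exp\frac12\lb R\xi,\xi\rb$. Applying this to
$\mu_\infty$ and to $\mu_t$, and using \eqref{eq:split}, we find
\begin{equation}\label{eq:exp}
(e_\xi,e_\eta)=e^{q(\xi,\eta)},\qquad P(t)e_\xi=e_{S^*(t)\xi}.
\end{equation}

\section{Criteria for analyticity}\label{sec:analytic}

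The next theorem contains \cite[Theorems 8.1 and 8.3]{GN}; see Remark
\ref{rem:GN}. The space $H_\infty$ occurs only in its last condition. It is
the Hilbert space with embedding $i_\infty:H_\infty\hookrightarrow E$ such that
$Q_\infty=i_\infty i_\infty^*$.

\begin{theorem}[$\Hmuinfty$]\label{thm:criterion}
These five statements are equivalent:
\begin{enumerate}
\item $\PP$ is analytic;
\item for some $b\ge0$ and all $\xi\in\D(A^*)$,
$$|\Im a(\xi,\xi)|\le b\Re a(\xi,\xi);$$
\item for some $C\ge0$ and all $\xi\in\D(A^*)$,
$$Q_\infty A^*\xi\in H\quad\text{and}\quad
\|Q_\infty A^*\xi\|_H\le C\|i^*\xi\|_H;$$
\item $\PP$ is an analytic contraction semigroup;
\item $\SS$ restricts to an analytic contraction semigroup on $H_\infty$.
\end{enumerate}
Each of $(1)$, $(4)$, $(5)$ holds on a given sector $\Sigma_\theta$ if and only
if $(2)$ holds with $b=\cot\theta$.
\end{theorem}

\begin{proof}
Condition (2) with $b=\cot\theta$ says that
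\begin{equation}\label{eq:sector}
\Re\bigl(z\,a(\xi,\xi)\bigr)\ge0,\qquad z\in\Sigma_\theta,\ \xi\in\D(A^*).
\end{equation}

(1)$\,\Rightarrow\,$(2): Let $\|P(z)\|\le K$ for $z\in\Sigma_\theta$ with
$|z|\le1$, and fix $\xi\in\D(A^*)$. The functions
$$F_n(z):=\frac{\bigl(P(z/n)e_{\sqrt n\,\xi},\,e_{\sqrt n\,\xi}\bigr)}
{\|e_{\sqrt n\,\xi}\|^2}$$
are holomorphic on $\Sigma_\theta$, and $|F_n(z)|\le K$ when $|z|\le n$. For
$t>0$, \eqref{eq:exp} and Lemma \ref{lem:liapunov} give
$$F_n(t)=\exp\bigl(n\,q(S^*(t/n)\xi-\xi,\xi)\bigr)\longrightarrow
e^{-t\,a(\xi,\xi)}.$$
By Vitali's theorem the convergence extends to $\Sigma_\theta$. Hence
$|e^{-z\,a(\xi,\xi)}|\le K$ on the whole sector, which forces
\eqref{eq:sector}.

(2)$\,\Leftrightarrow\,$(3): Assume (2). On $\D(A^*)$ the form $a$ is a
combination $a_1+\sqrt{-1}\,a_2$ of two Hermitian forms. By
\eqref{eq:liapunov} these are bounded on the diagonal by
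$\frac12\|i^*\xi\|_H^2$ and $\frac b2\|i^*\xi\|_H^2$. Polarization gives, with
$C=\frac12(1+b)$,
\begin{equation}\label{eq:bound}
|a(\xi,\eta)|\le C\|i^*\xi\|_H\|i^*\eta\|_H
\end{equation}
for $\xi,\eta\in\D(A^*)$. By the Riesz theorem there is $h\in H$ with
$\|h\|_H\le C\|i^*\xi\|_H$ and
$\lb Q_\infty A^*\xi,\bar\eta\rb=\lb h,\bar\eta\rb$ for all $\eta\in\D(A^*)$.
Thus $Q_\infty A^*\xi=h$, which is (3). Conversely, (3) gives
$a(\xi,\eta)=-[Q_\infty A^*\xi,i^*\eta]_H$, and hence \eqref{eq:bound} for
$\xi\in\D(A^*)$ and \emph{all} $\eta\in E^*$. Taking $\eta=\xi$ we get (2).

(2)$\,\Rightarrow\,$(4): The span of the $e_\xi$ with $\xi\in\D(A^*)$ is
$\PP$-invariant by \eqref{eq:exp}. It is also dense. Indeed, if $f$ is
orthogonal to it, the Fourier transform of the measure $f\mu_\infty$ vanishes
at all real elements of $\D(A^*)$. Every $x^*$ is the weak$^*$ limit of
$n(n-A^*)^{-1}x^*$, so the transform vanishes identically and $f=0$. Further,
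with $u_t:=q(d_t,\xi)$, \eqref{eq:exp} gives
$$\|P(t)e_\xi-e_\xi\|^2=e^{q(\xi,\xi)}
\Bigl(|e^{u_t}-1|^2+|e^{u_t}|^2\bigl(e^{q(d_t,d_t)}-1\bigr)\Bigr)=O(t^2).$$
By (C) the span is a core for $L$. Differentiating $(P(t)e_\xi,e_\eta)$ at $0$
yields $(Le_\xi,e_\eta)=-a(\xi,\eta)(e_\xi,e_\eta)$. For
$f=\sum_jc_je_{\xi_j}$ this means that
$$(Lf,f)=-\int_Ea\bigl(Df(x),Df(x)\bigr)\,d\mu_\infty(x),\qquad
Df(x):=\sum_jc_je_{\xi_j}(x)\,\xi_j\in\D(A^*).$$
So \eqref{eq:sector} and (B) give (4) on $\Sigma_\theta$. Clearly (4) implies
(1), on the same sector.

(2)$\,\Leftrightarrow\,$(5): We have
$[i_\infty^*\xi,i_\infty^*\eta]_{H_\infty}=q(\xi,\eta)$, and
$i_\infty^*\D(A^*)$ is dense in $H_\infty$. By \eqref{eq:split}, the rule
$T(t)i_\infty^*\xi:=i_\infty^*S^*(t)\xi$ defines a contraction semigroup on
$H_\infty$, whose adjoint is the restriction of $\SS$. By Lemma
\ref{lem:liapunov} and (C), $\TT$ is strongly continuous, $i_\infty^*\D(A^*)$
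is a core for its generator $G$, and
$[Gi_\infty^*\xi,i_\infty^*\xi]_{H_\infty}=-a(\xi,\xi)$. By (B),
\eqref{eq:sector} holds if and only if $\TT$, or equivalently its adjoint, is
an analytic contraction semigroup on $\Sigma_\theta$.
\end{proof}

\begin{remark}\label{rem:GN}
Two more conditions are listed in \cite{GN}. By \eqref{eq:liapunov}, condition
(4) of \cite[Theorem 8.1]{GN} is \eqref{eq:bound} on $\D(A^*)\times\D(A^*)$,
which we have seen to be equivalent to (2). Condition (2) of
\cite[Theorem 8.3]{GN} is our (3) with $AQ_\infty$ in place of $Q_\infty A^*$.
These two are equivalent because $\|Q\xi\|_H=\|i^*\xi\|_H$ and, by polarization
of \eqref{eq:liapunov}, $AQ_\infty\xi+Q_\infty A^*\xi=-Q\xi$ for
$\xi\in\D(A^*)$.
\end{remark}

\section{Invariance of $H$ and a partial converse}\label{sec:invariance}

We can now prove the main result. The inclusion $H_\infty\subseteq H$ is not
assumed.

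\begin{theorem}[$\Hmuinfty$]\label{thm:main}
If $\PP$ is analytic, then $H$ is invariant under $\SS$, and the restriction of
$\SS$ to $H$ is a bounded analytic $C_0$-semigroup.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion}(3), the bound \eqref{eq:bound} holds for
$\xi\in\D(A^*)$ and $\eta\in E^*$. Let $\Re\lambda>0$ and take
$\eta=(\lambda-A^*)\xi$. Then
$$\lambda\,a(\xi,\eta)=|\lambda|^2a(\xi,\xi)+\lambda\,q(A^*\xi,A^*\xi).$$
The last term has nonnegative real part. Hence, by \eqref{eq:liapunov} and
\eqref{eq:bound},
$$\tfrac12|\lambda|^2\|i^*\xi\|_H^2\le\Re\bigl(\lambda\,a(\xi,\eta)\bigr)
\le C|\lambda|\,\|i^*\xi\|_H\|i^*\eta\|_H,$$
and therefore
\begin{equation}\label{eq:key}
|\lambda|\,\|i^*\xi\|_H\le 2C\,\|i^*(\lambda-A^*)\xi\|_H,
\qquad\xi\in\D(A^*).
\end{equation}

Let $A_H$ be the part of $A$ in $H$, with domain
$\{g\in H\cap\D(A):\ Ag\in H\}$. It is closed because $A$ is. We check the
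hypotheses of (A).

Given $h\in H$, \eqref{eq:key} shows that
$i^*(\lambda-A^*)\xi\mapsto\lb h,\xi\rb$ is a well defined linear functional on
a subspace of $H$, of norm at most $2C\|h\|_H/|\lambda|$. By the Riesz theorem
there is $g\in H$ with
$$\|g\|_H\le\frac{2C}{|\lambda|}\|h\|_H,\qquad
\lb g,(\lambda-A^*)\xi\rb=\lb h,\xi\rb\quad(\xi\in\D(A^*)).$$
As $A$ is closed and densely defined, the identity says that $g\in\D(A)$ and
$(\lambda-A)g=h$. So $\lambda-A_H$ is surjective. It is also injective. For if
$A_Hg=\lambda g$, then $S(t)g=e^{\lambda t}g$, and for all $\xi\in E^*$ and
$t\ge0$,
$$|\lb g,\xi\rb|\le|\lb g,S^*(t)\xi\rb|\le\|g\|_H\|i^*S^*(t)\xi\|_H.$$
The right-hand side is square integrable over $(0,\infty)$ by \eqref{eq:q}, so
$g=0$. We conclude that
$$\|\lambda(\lambda-A_H)^{-1}\|\le 2C,\qquad\Re\lambda>0.$$
For $h\in H$, the vectors $n(n-A_H)^{-1}h$ are bounded in $H$ and converge to
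$h$ in $E$, hence weakly in $H$. Thus $A_H$ is densely defined.

By (A), $A_H$ generates a bounded analytic $C_0$-semigroup $\SS_H$ on $H$. For
$h\in\D(A_H)$ the orbit $u(t)=S_H(t)h$ solves $u'=Au$, $u(0)=h$ in $E$, so
$S_H(t)h=S(t)h$. By density this holds for all $h\in H$.
\end{proof}

The form $a$ also gives a quick route in the opposite direction. The case
$\omega=0$ below is what the last part of the proof of \cite[Theorem 9.2]{GN}
establishes, by a different argument.

\begin{theorem}[$\Hmuinfty$]\label{thm:converse}
Let $\SS$ restrict to a $C_0$-semigroup $\SS_H$ on $H$, and let $\omega\ge0$ be
such that $e^{-\omega t}S_H(t)$ is an analytic contraction semigroup for the
given norm of $H$. If $\omega=0$, or if $H_\infty\subseteq H$, then $\PP$ is
analytic.
\end{theorem}

\begin{proof}
The generator $A_H$ of $\SS_H$ is a restriction of $A$. Hence for
$\zeta\in\D(A^*)$ we have $i^*\zeta\in\D(A_H^*)$ and
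$A_H^*i^*\zeta=i^*A^*\zeta$. By (B), applied to $A_H^*-\omega$, there is a
sector $\Sigma_\theta$ on which
$$\Re\Bigl(z\bigl(\omega\|i^*\zeta\|_H^2-[i^*A^*\zeta,i^*\zeta]_H\bigr)\Bigr)
\ge0.$$
Put $\zeta=S^*(t)\xi$ with $\xi\in\D(A^*)$ and integrate over $t>0$. By
\eqref{eq:q} the result is
$$|\Im a(\xi,\xi)|\le\cot\theta\,\bigl(\Re a(\xi,\xi)+\omega\,q(\xi,\xi)\bigr).$$
If $\omega=0$ this is condition (2) of Theorem \ref{thm:criterion}. If
$H_\infty\subseteq H$, the inclusion is bounded by the closed graph theorem. So
$q(\xi,\xi)=\|i_\infty^*\xi\|_{H_\infty}^2\le c\|i^*\xi\|_H^2=2c\Re a(\xi,\xi)$
for some $c$, and (2) follows again.
\end{proof}

In \cite[Theorem 9.2]{GN} it is asserted that $\PP$ is analytic as soon as
$\SS_H$ is analytic and contractive in \emph{some equivalent} Hilbertian norm.
The reduction to the contractive case made there changes the norm of $H$, and
with it the covariance $Q$. Analyticity of $\PP$ does not survive such a
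change, as we now show. The example rests on the classical unboundedness of the
triangular truncation of the Hilbert matrix. Matrices of this kind were used
for another purpose by McIntosh and Yagi \cite{MY}.

\begin{example}\label{ex:renorm}
On real $\ell^2$ let $\Lambda$ be the diagonal operator with entries $2^j$,
$j\ge1$. Let $J$ have entries $1/(j-k)$ for $j\ne k$ and zero diagonal. Then
$J^*=-J$, and $\|J\|\le\pi$ by Hilbert's inequality. On
$E=\ell^2\oplus\ell^2$, identified with its dual, put
$$A=-\begin{pmatrix}\Lambda&0\\0&\Lambda\end{pmatrix},\qquad
Q=\begin{pmatrix}I&\frac14J\\-\frac14J&I\end{pmatrix}.$$
The operator $Q$ is bounded, positive and invertible. Let $H$ be $E$ with the
inner product $\lb Q^{-1}g,h\rb$, so that $ii^*=Q$. The operator
$Q_\infty=\int_0^\infty S(t)QS(t)\,dt$ is positive and has trace
$\sum_{j\ge1}2^{-j}=1$, so $(\Hmuinfty)$ holds. Trivially
$H_\infty\subseteq H$. The norm of $E$ is an equivalent Hilbertian norm on $H$,
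in which $\SS_H=\SS$ is selfadjoint and contractive on the whole right
half-plane.

Let $u_n$ be the sum of the first $n$ unit vectors of $\ell^2$, and put
$\xi_n=(u_n,0)$ and $\eta_n=(0,u_n)$. Then
$\|i^*\xi_n\|_H^2=\|i^*\eta_n\|_H^2=n$, whereas \eqref{eq:q} gives
\begin{align*}
a(\xi_n,\eta_n)
&=-\frac14\sum_{\substack{j,k\le n\\ j\ne k}}
\frac1{j-k}\,\frac{2^k}{2^j+2^k}\\
&=\frac14\sum_{k<j\le n}\frac1{j-k}\,\frac{2^j-2^k}{2^j+2^k}
\ \ge\ \frac1{12}\sum_{m=1}^{n-1}\frac{n-m}m .
\end{align*}
The last sum grows like $n\log n$. So \eqref{eq:bound} fails for every $C$, and
by Theorem \ref{thm:criterion} the semigroup $\PP$ is not analytic. In
particular, the converse of Theorem \ref{thm:main} is false even when
$H_\infty\subseteq H$ and $\SS_H$ is similar to a selfadjoint semigroup.
\end{example}

\end{document}
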